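# Local and global symmetries of flag supervarieties: the theorems of Yamaguchi and Onishchik for basic Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kruglikov and Llabrés asked when $\mathfrak g=\operatorname{Lie}G$ is the full symmetry superalgebra of the natural geometry on a flag supervariety $G/P$. They answered this by computer for $G(3)$ and $F(4)$. We answer it, without a computer, for every basic Lie superalgebra and every parabolic. There are infinite families of exceptions with no classical analogue, and the exceptional superalgebras $E(1|6)$ and $E(3|6)$ occur as symmetry algebras. We also determine exactly when every global holomorphic vector field on $G/P$ comes from $\mathfrak g$.

## 1. Introduction

### 1.1. The two questions

We work over $\mathbb C$. Throughout, $\mathfrak g$ is one of
$$\mathfrak{pgl}(m|n)\ \ (N=m+n\ge4),\qquad \mathfrak{osp}(m|2n),\qquad D(2,1;a),\qquad G(3),\qquad F(4),$$
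with $m,n\geq1$. This covers all basic simple Lie superalgebras. Indeed, $\mathfrak{pgl}(m|n)=\mathfrak{sl}(m|n)$ for $m\ne n$, $\mathfrak{sl}(2|1)=\mathfrak{osp}(2|2)$, and $\mathfrak{psl}(n|n)$ has the same flag supervarieties as $\mathfrak{pgl}(n|n)$.

Fix a Cartan subalgebra $\mathfrak h$ and any system $\Pi$ of simple roots; it is a basis of $\mathfrak h^*$. Let $e_\beta$ denote root vectors, $\mathfrak n$ the span of the positive ones, and $\theta$ the highest root. A vector is *singular* if $\mathfrak n$ kills it. One has $\mathfrak g^{\mathfrak n}=\mathbb Ce_\theta$.

For $\emptyset\ne\Sigma\subset\Pi$, let $|\cdot|$ be the linear function equal to $1$ on $\Sigma$ and $0$ on $\Pi\setminus\Sigma$. Give a weight $\nu$ the degree $\deg\nu=-|\nu|$. This defines a grading of $\mathfrak g$ of depth $|\theta|$. Put $\mathfrak m=\mathfrak g_{<0}\subset\mathfrak n$ and $\mathfrak p=\mathfrak g_{\ge0}$.

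The flag supervariety $X=G/P$ carries an invariant distribution with symbol $\mathfrak m$. Its local symmetries are governed by the Tanaka–Weisfeiler prolongation $\operatorname{pr}(\mathfrak m)$. After reduction of the structure group they are governed by $\operatorname{pr}(\mathfrak m,\mathfrak g_0)$ [KST2].

* **Local question.** When are these prolongations equal to $\mathfrak g$?
* **Global question.** When is $\mathfrak v=H^0(X,TX)$ equal to $\mathfrak g$?

For simple Lie algebras the answers are due to Yamaguchi [Y] and Onishchik (see [A, §3.3]). The usual proofs rest on the theorems of Kostant and Bott–Borel–Weil, which fail for superalgebras.

### 1.2. Previous results

On the local question, gradings of depth one were treated by Poletaeva [P] and Leites–Poletaeva–Serganova [LPS], and supertranslation algebras by Altomani–Santi [AS]. All parabolics of $G(3)$ and $F(4)$ were treated by computer in [KL], after two cases of each were done by hand in [KST1, ST]. All parabolics of $D(2,1;a)$ were treated by Escofet–Kruglikov–The [EKT].

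Leites and Shchepochkina formulate a superization of Yamaguchi's theorem in [LS, §6.1], a paper devoted to gradings with irreducible $\mathfrak g_{-1}$. I have not compared their statement with Theorem A, and I claim no novelty in Theorem A for maximal parabolics.

On the global question, super-Grassmannians, maximal isotropic super-Grassmannians and two families for $D(2,1;a)$ were treated by Onishchik, Serov and Bunegina (see [BO] and the references in [V1, V2]). Vishnyakova treated flags for $\mathfrak{gl}(m|n)$ and isotropic flags of maximal type, in both cases under restrictions on the flag type [V1, V2].

We answer both questions for all pairs $(\mathfrak g,\mathfrak p)$ of §1.1. The proofs do not use the classifications just listed. The strange and Cartan series are not considered.

### 1.3. Notation for the classical series

For $\mathfrak{pgl}$, the system $\Pi$ consists of the roots $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. It is specified by the word in $\{0,1\}^N$ of parities of the basis vectors. Reversing the word, together with $\Sigma$, gives an isomorphic pair $(\mathfrak g,\mathfrak p)$.

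For $\mathfrak{osp}$, the space $V=\mathbb C^{m|2n}$ has a basis $x_{\pm1},\dots,x_{\pm r}$ of weights $\pm\varepsilon_i$, together with $x_0$ if $m$ is odd. The index $i$ has type $o$ if $x_i$ is even and type $s$ if $x_i$ is odd. Correspondingly $(\varepsilon_i,\varepsilon_i)=1$ or $-1$. Up to automorphism, $\Pi$ is specified by the word of types:

* $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<r$;
* $\alpha_r=\varepsilon_r$ if $m$ is odd;
* if $m$ is even, $\alpha_r=2\varepsilon_r$ or $\varepsilon_{r-1}+\varepsilon_r$ according as the last letter is $s$ or $o$.

Thus $\theta=2\varepsilon_1$ for words $s\ldots$ and $\theta=\varepsilon_1+\varepsilon_2$ for words $o\ldots$. We record $\Sigma$ by the vector $z=(|\varepsilon_1|,\dots,|\varepsilon_r|)$.

### 1.4. Results

Let $W(\mathfrak m)$ denote the polynomial vector fields on an abelian $\mathfrak m$. Let $K(\mathfrak m)$ denote the polynomial contact fields when $\mathfrak m$ is a Heisenberg superalgebra, with centre of either parity. In the table, $W$ means $W(\mathfrak m)$ for $\Sigma=\{\alpha_1\}$, and $K$ means $K(2n-1|m)$. A symbol $\bar c$ denotes a possibly empty string of entries equal to $c$.

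**Theorem A.** *Let $\mathfrak g\neq\mathfrak{pgl}(2|2)$. Then $\operatorname{pr}(\mathfrak m)=\operatorname{pr}(\mathfrak m,\mathfrak g_0)=\mathfrak g$ unless $(\mathfrak g,\mathfrak p)$ is isomorphic to a pair in the table. For those pairs the prolongations, as ungraded Lie superalgebras, are as shown. If several rows fit, the last one applies.*

| | $\mathfrak g$ | grading | $\operatorname{pr}(\mathfrak m)$ | $\operatorname{pr}(\mathfrak m,\mathfrak g_0)$ |
|---|---|---|---|---|
| 1 | any | depth one, $\mathfrak m\ne\mathbb C^{0\vert2}$ | $W(\mathfrak m)$ | $\mathfrak g$ |
| 2 | any | $\mathfrak m$ Heisenberg | $K(\mathfrak m)$ | $\mathfrak g$ |
| 3 | $\mathfrak{pgl}$ | $\{\alpha_1,\alpha_j\}$ with $1<j<N-1$; or $\{\alpha_1,\alpha_2,\alpha_j\}$ with $\alpha_1$ odd | $W$ | $\mathfrak g$ |
| 4 | $\mathfrak{pgl}$ | $\{\alpha_1\}$; or $\{\alpha_1,\alpha_2\}$ with $\alpha_1$ odd | $W$ | $W$ |
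| 5 | $\mathfrak{osp}$ | $s\ldots,(1,\bar0)$; $\ so\ldots,(2,1,\bar0)$ | $K$ | $K$ |
| 6 | $\mathfrak{osp}$ | $so\ldots,(1,1,\bar0)$; $\ soo\ldots,(2,1,1,\bar0)$ or $(3,2,1,\bar0)$; $\ s\ldots,(\frac32,\overline{\frac12})$; $\ so\ldots,(\frac52,\frac32,\overline{\frac12})$ | $K$ | $\mathfrak g$ |
| 7 | $\mathfrak{osp}(2\vert2)$, $\mathfrak{osp}(3\vert2)$ | $so$, with $(\frac12,\frac12)$, resp. $(1,1)$ | $K$ | $K$ |
| 8 | $\mathfrak{osp}(2\vert2)$, $\mathfrak{osp}(3\vert2)$ | $os$, with $(\frac32,\frac12)$, resp. $(2,1)$ | $K$ | $\mathfrak g$ |
| 9 | $\mathfrak{osp}(6\vert2)$ | $sooo$, $(\frac32,\frac12,\frac12,\frac12)$ or $(\frac52,\frac32,\frac12,\frac12)$ | $K$ | $E(1\vert6)$ |
| 10 | $\mathfrak{osp}(6\vert2)$ | $sooo$, $(\frac32,\frac32,\frac12,\frac12)$ | $E(1\vert6)$ | $\mathfrak g$ |
| 11 | $\mathfrak{osp}(6\vert2)$ | $ooos$, $\alpha_3\in\Sigma$, $\alpha_1\notin\Sigma$ | $E(3\vert6)$ | $E(3\vert6)$ |
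| 12 | $\mathfrak{osp}(6\vert2)$ | $ooos$, $\Sigma\supset\{\alpha_1,\alpha_3\}$ or $\Sigma=\{\alpha_2,\alpha_4\}$ | $E(3\vert6)$ | $\mathfrak g$ |
| 13 | $D(2,1;a)$ | $\alpha_1$ the only odd simple root, $\alpha_1\in\Sigma$ | $K(1\vert4)$ | $K(1\vert4)$ |
| 14 | $D(2,1;a)$ | the same $\Pi$, $\Sigma=\{\alpha_2,\alpha_3\}$ | $K(1\vert4)$ | $\mathfrak g$ |

*Here $\mathfrak{osp}(4|2)$ is counted as $D(2,1;1)$. For $\mathfrak g=\mathfrak{pgl}(2|2)$ one always has $\operatorname{pr}(\mathfrak m)\ne\mathfrak g$, and $\operatorname{pr}(\mathfrak m,\mathfrak g_0)=\mathfrak g$ exactly for the Grassmannian of $(1|1)$-planes.*

Outside these exceptions, [KST2, Theorem 1.1] shows that every strongly regular distribution with symbol $\mathfrak m$ has symmetry dimension at most $\dim\mathfrak g$. The distribution on $G/P$ then has symmetry superalgebra exactly $\mathfrak g$.

For $\mathfrak g=\mathfrak{pgl}(m|n)$ or $\mathfrak{osp}(2|2n)$, and only for these, call $\Pi$ *distinguished* if it contains exactly one odd root.

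**Theorem B.** *One has $H^0(X,TX)\neq\mathfrak g$ if and only if $(\mathfrak g,\mathfrak p)$ is isomorphic to one of the following.*

* (a) *$\mathfrak g=\mathfrak{osp}(m|2n)$ and $X=\mathbb P^{2n-1|m}$, given by a word $s\ldots$ and $z=(1,\bar0)$.*
* (b) *$\mathfrak g=\mathfrak{osp}(m|2n)$ with $m$ odd, and $\Sigma=\{\alpha_r\}$ (maximal isotropic subspaces).*
* (c) *$\mathfrak g=\mathfrak{pgl}(2|2)$, with any $\mathfrak p$.*
* (d) *$\Pi$ is distinguished, $\Sigma$ contains its odd root, and $X\ne\mathbb C^{0|2}$.*
* (e) *$\Pi$ arises from a distinguished system by one odd reflection, and $\Sigma$ contains the reflected node and its neighbours in the Dynkin diagram.*
* (f) *$\mathfrak g=\mathfrak{sl}(1|d)$ with $d\ge3$, or $\mathfrak{osp}(2|d)$ with $d\ge4$, and $X$ is the Grassmannian of $(1|1)$-planes (isotropic in the second case).*

## 2. One set of weights controls all parabolics

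Call a $\mathfrak g$-module $M$ *admissible* if it is a sum of finite-dimensional weight spaces, $\mathfrak n$ acts locally nilpotently, and $M^{\mathfrak n}$ is a line. If this line has weight $\lambda$, all weights of $M$ are $\le\lambda$. Write $\mathfrak n=\mathfrak n_0\ltimes\mathfrak m$, where $\mathfrak n_0=\mathfrak n\cap\mathfrak g_0$.

**Lemma 1.** *Let $M$ be admissible. Then $M^{\mathfrak m}=\bigoplus_{|\nu|=|\lambda|}M_\nu$, and as $\mathfrak h$-modules*
$$H^1(\mathfrak n,M)\cong H^1(\mathfrak n_0,M^{\mathfrak m})\oplus H^1(\mathfrak m,M)^{\mathfrak n_0}.$$
*The weights of the first summand satisfy $|\nu|=|\lambda|$, and those of the second satisfy $|\nu|<|\lambda|$. The space $H^1(\mathfrak m,M)$ is nonzero in exactly the same degrees as the second summand.*

*Proof.* Each nonzero graded component of $M^{\mathfrak m}$ contains a singular vector, so it has degree $\deg\lambda$. Conversely, $\mathfrak m$ kills the component of that degree. This proves the first claim.

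In the Hochschild–Serre sequence
$$0\to H^1(\mathfrak n_0,M^{\mathfrak m})\to H^1(\mathfrak n,M)\to H^1(\mathfrak m,M)^{\mathfrak n_0}\to H^2(\mathfrak n_0,M^{\mathfrak m}),$$
the outer terms have weights with $|\nu|=|\lambda|$. The weights of $\mathfrak m^*\otimes M$ have $|\nu|<|\lambda|$. So the last map is zero.

Finally, the weights of $H^1(\mathfrak m,M)$ are bounded above, so each nonzero graded component has a nonzero $\mathfrak n_0$-invariant. ∎

Let $\Omega$ be the set of weights of $H^1(\mathfrak n,\mathfrak g)$. It depends on $\Pi$ but not on $\Sigma$. For $d\in\{0,1\}$ put
$$\Omega_d(\Sigma)=\{\nu\in\Omega:\deg\nu\ge d\},\qquad \operatorname{pr}^0(\Sigma)=\operatorname{pr}(\mathfrak m),\qquad \operatorname{pr}^1(\Sigma)=\operatorname{pr}(\mathfrak m,\mathfrak g_0).$$

We use the following standard reformulation of the definition of prolongation (see [KL, §2]). A transitive graded Lie superalgebra $L$ with $L_{<d}=\mathfrak g_{<d}$ equals $\operatorname{pr}^d(\Sigma)$ if and only if $H^1(\mathfrak m,L)_{\ge d}=0$.

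**Proposition 2.**

1. *$\operatorname{pr}^d(\Sigma)=\mathfrak g$ if and only if $\Omega_d(\Sigma)=\emptyset$.*
2. *Let $L\supset\mathfrak g$ be a Lie superalgebra, admissible as a $\mathfrak g$-module, and let $A\subset\Omega$. Suppose that the singular weights of $L/\mathfrak g$ lie in $A$ and the weights of $H^1(\mathfrak n,L)$ lie in $\Omega\setminus A$. Then $L=\operatorname{pr}^d(\Sigma)$ whenever $\Omega_d(\Sigma)=A$.*
3. *If $\Omega_d(\Sigma)=\Omega_{d'}(\Sigma')$, then $\operatorname{pr}^d(\Sigma)\cong\operatorname{pr}^{d'}(\Sigma')$ as ungraded Lie superalgebras.*

*Proof.* (1) follows from Lemma 1.

(2) Grade $L$ by $\Sigma$. Every weight of $L/\mathfrak g$ lies below a singular weight, so it has degree $\ge d$. Hence $L_{<d}=\mathfrak g_{<d}$. By Lemma 1, $L$ is transitive and $H^1(\mathfrak m,L)_{\ge d}=0$.

(3) Let $L=\operatorname{pr}^d(\Sigma)$. It is admissible, because its graded components are finite-dimensional and $L^{\mathfrak m}\subset\mathfrak m$. Consider the exact sequence
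$$0\to(L/\mathfrak g)^{\mathfrak n}\to H^1(\mathfrak n,\mathfrak g)\to H^1(\mathfrak n,L)\to H^1(\mathfrak n,L/\mathfrak g).$$
The outer terms live in degrees $\ge d$. By Lemma 1, $H^1(\mathfrak n,L)$ lives in degrees $<d$. So $L$ satisfies the hypotheses of (2) with $A=\Omega_d(\Sigma)$. ∎

It remains to find $\Omega$. By Lemma 1, a weight $\nu$ can be detected in any grading for which $|\theta-\nu|>0$, so we may choose convenient gradings.

## 3. The linear series

**Proposition 3.** *For $\mathfrak g=\mathfrak{pgl}(m|n)$, the set $\Omega$ consists of:*

* *$\theta-\alpha_i$ for $2\le i\le N-2$;*
* *$\nu_L=\theta-2\alpha_1$ if $\alpha_1$ is even, or $\nu_L=\theta-2\alpha_1-\alpha_2$ if $\alpha_1$ is odd;*
* *the weight $\nu_R$ defined in the same way at the other end of the diagram;*
* *for $\mathfrak{pgl}(2|2)$ only, the weight $-\alpha_1-\alpha_3$ if $\alpha_1,\alpha_3$ are odd, or $-\alpha_1-2\alpha_2-\alpha_3$ if they are even.*

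*Proof.* First take $\Sigma=\{\alpha_2,\dots,\alpha_{N-2}\}$. Then $\mathfrak g^{\mathfrak m}$ is a tensor product of two-dimensional modules over $\mathbb Ce_{\alpha_1}$ and $\mathbb Ce_{\alpha_{N-1}}$. Such a module has one-dimensional $H^1$ if the root is even. If the root is odd, it is free and has $H^1=0$. By Lemma 1 and the Künneth formula, the weights $\nu$ with $\theta-\nu\in\langle\alpha_1,\alpha_{N-1}\rangle$ are the $\theta-2\alpha$ with $\alpha\in\{\alpha_1,\alpha_{N-1}\}$ even.

Every other weight is detected by a grading in which $\Sigma$ is a single interior node. There $\mathfrak m=A\otimes B$, with $A$ and $B$ of total dimension at least $2$, and $\mathfrak g_0=\mathfrak{gl}(A)\otimes1+1\otimes\mathfrak{gl}(B)$. Write $a_ib_p$ for the weight basis of $\mathfrak m$. Cochains have degree $0$, $1$ or $2$.

*Degree 0.* Here $H^1=\mathfrak{gl}(\mathfrak m)/\mathfrak g_0=\mathfrak{pgl}(A)\otimes\mathfrak{pgl}(B)$. The only singular weight of $\mathfrak{pgl}(A)$ is its highest root, except that for $\dim A=(1|1)$ the negative root is also singular. This gives all the remaining listed weights except $-\alpha_1-2\alpha_2-\alpha_3$.

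*Degree 1.* A cocycle is a supersymmetric map $F:\mathfrak m\times\mathfrak m\to\mathfrak m$ with $F(x,\cdot)\in\mathfrak g_0$. Suppose that $a_kb_s$ occurs in $F(a_ib_p,a_jb_q)$. Then
$$(k=j\text{ or }s=q)\quad\text{and}\quad(k=i\text{ or }s=p).$$
If $s\notin\{p,q\}$, then $k=i=j$ and $F(a_ib_p,\cdot)$ involves $1\otimes E_{sq}$. Evaluating on $a_{j'}b_q$ with $j'\ne i$ violates the displayed condition. Hence $s\in\{p,q\}$, and likewise $k\in\{i,j\}$.

So a weight cocycle has weight opposite to that of some $a_ib_p$. For $j\ne i$ and $q\ne p$ it satisfies
$$F(a_jb_q,\cdot)=0,\qquad F(a_jb_p,\cdot)=\sigma_jE_{ji}\otimes1,\qquad F(a_ib_q,\cdot)=\tau_q\,1\otimes E_{qp}.$$
Supersymmetry gives $\sigma_j=\pm\tau_q$. If these numbers vanish, then $F(a_ib_p,\cdot)$ is a diagonal element of $\mathfrak g_0$ of rank at most one, so $F=0$. Thus each weight has multiplicity at most one, and all cocycles come from $\mathfrak g_1$.

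*Degree 2.* Regard a nonzero weight cocycle $C:\mathfrak m\to\mathfrak g_1$ as a supersymmetric trilinear map. Suppose that $C(a_ib_p)\ne0$ has weight opposite to that of $a_jb_q$. By the previous step,
$$C(a_ib_p,a_kb_q,a_jb_s)\ne0\qquad\text{for all }k\ne j,\ s\ne q.$$
So $C(a_kb_q)$ and $C(a_jb_s)$ are nonzero, and their weights force $k=i$ and $s=p$. Hence $N=4$, the weight of $C$ is $-\kappa$ with $\kappa=\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4$, and $C$ is determined by any one of its four values.

The cocycles therefore form a one-dimensional $\mathfrak g_0$-module. This forces $(\kappa,\alpha_1)=(\kappa,\alpha_3)=0$, so $\alpha_1$ and $\alpha_3$ are even. In that case the cocycle exists: the outer derivations of $\mathfrak{psl}(2|2)$ form an $\mathfrak{sl}_2$ with roots $\pm\kappa$ [K], and the one of weight $-\kappa$ maps $\mathfrak m$ onto $\mathfrak g_1$. ∎

*Proof of Theorem A for $\mathfrak{pgl}$.* We have $\deg(\theta-\gamma)=|\gamma|-\#\Sigma$. The weights $\theta-\alpha_i$ never have positive degree, and have degree $0$ only in depth one.

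The weight $\nu_L$ has positive degree exactly in row 4. In depth at least two, it has degree $0$ exactly in the remaining cases of row 3 and for the Heisenberg grading $\{\alpha_1,\alpha_{N-1}\}$. The weight $\nu_R$ gives the reversed cases.

If $\mathfrak g\ne\mathfrak{pgl}(2|2)$, then $\Omega_0=\{\nu_L\}$ throughout rows 3 and 4. Proposition 2(3) identifies the prolongations with $W$. The assertions for $\mathfrak{pgl}(2|2)$ follow from the degrees of its four weights. ∎

## 4. The orthosymplectic series

Let $V_i$ be the span of the $x_{\pm k}$ with $k\ge i$, together with $x_0$ if present. Let $U_i$ be $V_i$ with reversed parity. Thus $\mathfrak g=S^2U_1$. For $u$ in one of these spaces, $\partial_u$ denotes the derivation of its symmetric algebra given by pairing with $u$.

### 4.1. Three lemmas

The polynomial functions $\mathcal O$ on $\exp\mathfrak m$ form the graded dual of $U(\mathfrak m)$. Hence $\mathcal O^{\mathfrak m}=\mathbb C$ and $H^1(\mathfrak m,\mathcal O)=0$. For a submodule $M$ containing the constants, this gives
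$$H^1(\mathfrak m,M)=(\mathcal O/M)^{\mathfrak m}.\tag{1}$$

We also use the following observation about $U=U_i$.

**(E)** *Suppose that $a\in S(U)$ has no constant term and $\partial_ua=\pm uq$ for all homogeneous $u$, with sign depending only on the parity of $u$. Then $a=0$, and so $uq=0$ for all $u$.*

Indeed, the Euler operator is $\sum u^*\partial_u$ for suitable dual bases. The sum $\sum u^*u$ vanishes separately over the even and the odd basis vectors, because the form on $U$ is super-skew.

**Lemma 4.** *Suppose that the word starts with $s$, and grade by the coefficient of $\varepsilon_1$. Put $U=U_2$, $M_1=V$ and $M_2=\mathfrak g$.*

*If $\dim U=(0|d)$ with $d\le j$, then $H^1(\mathfrak m,M_j)$ is one-dimensional of weight $(d-j-2)\varepsilon_1$. Otherwise $H^1(\mathfrak m,M_j)=S^{j+1}U$, with weights shifted by $-\varepsilon_1$.*

*Proof.* Here $\mathfrak m$ acts on $\mathcal O=\mathbb C[t]\otimes S(U)$ by $\partial_u+u\partial_t$ and $\partial_t$. Up to parity, $M_1=\langle1,U,t\rangle$ and $M_2=S^2M_1$. So $M_j$ is the space of polynomials of ordinary degree $\le j$ in $t$ and $U$, where $1$ has weight $j\varepsilon_1$.

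Let $f=\sum_{k>j}f_k$, with $f_k$ of ordinary degree $k$, be invariant modulo $M_j$. This means
$$\partial_tf_k=0\quad(k\ge j+2),\qquad \partial_uf_{k+1}+u\,\partial_tf_k=0\quad(k\ge j+1).$$
Thus $f_k=0$ for $k\ge j+3$. By (E), $f_{j+2}=0$ and $u\,\partial_tf_{j+1}=0$ for all $u$.

So $\partial_tf_{j+1}=0$ unless $\dim U=(0|d)$ with $d\le j$. In that case the solutions are the multiples of $t^{j+1-d}u_1\cdots u_d$. Now apply (1). ∎

**Lemma 5.** *Suppose that the word starts with $o$ and $V$ has nonzero odd part. Grade by the coefficient of $\varepsilon_1$, and let $Q\in S^2V_2$ be the invariant element. Then $H^1(\mathfrak m,\mathfrak g)=S^2V_2/\mathbb CQ$, and $H^1(\mathfrak m,V)$ is the same module shifted by $-\varepsilon_1$.*

*Proof.* Here $\mathfrak m=V_2$ and $\mathfrak g_0=\mathfrak{osp}(V_2)\oplus\mathbb C$. In degree $0$ we get $\mathfrak{gl}(V_2)/\mathfrak g_0=S^2V_2/\mathbb CQ$.

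A cocycle of degree $1$ is determined by its component in $V_2^*\otimes\mathbb C$. This is because a 3-tensor that is supersymmetric in one pair of arguments and super-skew in another vanishes. By dimension, all such cocycles come from $\mathfrak g_1$.

A cocycle of degree $2$ is a map $R:V_2\to V_2$. The $\mathfrak{osp}(V_2)$-component of the cocycle condition says that $R$, extended to a derivation of $S(U_2)$, kills $S^2U_2$. Take a nonzero even $x\in U_2$. Then $R(x^2)=0$ gives $Rx=0$, and $R(xy)=0$ gives $Ry=0$ for all $y$.

For the second claim, $V=\langle1,V_2,Q\rangle\subset S(V_2)=\mathcal O$. By (1), it suffices to exclude a cubic $f$ with $\partial_uf=\ell(u)Q$. Differentiating again gives $\ell(u)v=\pm\ell(v)u$. So $\ell=0$, since $V_2$ has total dimension at least $2$. ∎

**Lemma 6.** *Suppose that $V$ has nonzero odd part.*

1. *Up to scale, the only singular vector of $S^kU_1$ is the lexicographically first nonzero monomial: $x_1^k$ for words $s\ldots$, $\ x_1x_2^{k-1}$ for words $os\ldots$, and so on.*
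2. *The only singular weight of $S^2V/\mathbb CQ$ is $2\varepsilon_1$ for words $o\ldots$ and $\varepsilon_1+\varepsilon_2$ for words $s\ldots$, with three exceptions. For $V=\mathbb C^{0|2}$ there is none. For $\mathbb C^{1|2}$ it is $\varepsilon_1$. For $\mathbb C^{2|2}$ there is one more, namely $-\varepsilon_1+\varepsilon_2$ for $os$ and $\varepsilon_1-\varepsilon_2$ for $so$.*

*Proof.* In both symmetric algebras, $\mathfrak n$ is spanned by $\mathfrak n\cap\mathfrak{osp}(V_2)$, the operators
$$Y_u=x_1\partial_u\pm u\,\partial/\partial x_{-1}\qquad(u\in V_2),$$
and, for words $s\ldots$, the operator $Y=x_1\,\partial/\partial x_{-1}$.

(1) If $x_1\in U_1$ is even, applying $Y$ and then the $Y_u$ shows that a singular vector is a multiple of $x_1^k$.

Let $x_1$ be odd, so that $U_2$ has nonzero even part. A weight vector has the form $x_{-1}c$, or $a+x_1x_{-1}q$, or $x_1b$, with $a,b,c,q\in S(U_2)$. In the first case the $Y_u$ give $uc=0$, so $c=0$. In the second they give $\partial_ua=\pm uq$, so $a=q=0$ by (E). In the third, $b$ must be singular, and we use induction.

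(2) Let $f$ be a weight vector singular modulo $Q$, with $\varepsilon_1$-coefficient $c$. If $c=0$, subtract a multiple of $Q$ to get $f\in S^2V_2$. Then $Y_uf=0$ forces $f=0$.

For words $s\ldots$, the operator $Y$ excludes $c=-1$, and $x_1b$ is singular exactly when $b\in V_2$ is. This gives the stated weights.

For words $o\ldots$, the $Y_u$ exclude $c=1$ and $c=-2$, while $c=2$ gives $x_1^2$. If $f=x_{-1}b$, then $Y_uf\in\mathbb CQ$ forces $ub=0$ for all $u\perp b$. So $V_2=\mathbb C^{0|2}$, and then $b$ is a multiple of $x_2$. This vector is indeed singular: with $Q=x_1x_{-1}+x_2x_{-2}$, the simple root vector $x_1\partial/\partial x_2-x_{-2}\partial/\partial x_{-1}$ sends $x_{-1}x_2$ to $Q$. ∎

### 4.2. The set $\Omega$

Let $T$ be the set of weights $\theta-\alpha$, where $\alpha$ runs over the simple roots of $\mathfrak{osp}(V_2)$ for words $s\ldots$, and of $\mathfrak{osp}(V_3)$ for words $o\ldots$.

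**Proposition 7.** *One has $T\subset\Omega$. If $n\ge2$ or $m\ge5$, the remaining weights are as follows, with $\varepsilon_4=0$ for $\mathfrak{osp}(5|2)$.*

| word | weights |
|---|---|
| $ss\ldots$ | $-\varepsilon_1+3\varepsilon_2$ |
| $sos\ldots$ | $-\varepsilon_1+\varepsilon_2+2\varepsilon_3$ |
| $soo\ldots$ | $-\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_4$ |
| $ooo\ldots$ | $2\varepsilon_2$, $\ \varepsilon_1-\varepsilon_2+2\varepsilon_3$ |
| $oos\ldots$ | $2\varepsilon_2$, $\ \varepsilon_1-\varepsilon_2+\varepsilon_3+\varepsilon_4$ |
| $oss\ldots$ | $\varepsilon_2+\varepsilon_3$, $\ \varepsilon_1-\varepsilon_2+2\varepsilon_3$ |
| $oso\ldots$ | $\varepsilon_2+\varepsilon_3$, $\ \varepsilon_1-\varepsilon_2+\varepsilon_3+\varepsilon_4$ |

*For $\mathfrak{osp}(6|2)$ there is one extra weight $\nu_*$. If the last letter is $o$, it arises from the table by $\varepsilon_4\mapsto-\varepsilon_4$. For $ooos$ it is $\varepsilon_1-\varepsilon_2-\varepsilon_3+\varepsilon_4=\alpha_1-\alpha_3$.*

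*For $\mathfrak{osp}(m|2)$ with $m\le4$, the weights outside $T$ are:*

* *$m=1$: $-3\varepsilon_1$.*
* *$m=2$: $-2\varepsilon_1$ for $so$; $\ \varepsilon_1-3\varepsilon_2$ for $os$.*
* *$m=3$: $-\varepsilon_1$ for $so$; $\ \varepsilon_2,\ \varepsilon_1-2\varepsilon_2$ for $os$.*
* *$m=4$: $-\varepsilon_1+\varepsilon_2$ for $soo$; $\ \varepsilon_2\pm\varepsilon_3,\ \varepsilon_1-\varepsilon_2$ for $oso$; $\ 2\varepsilon_2,\ -\varepsilon_2+\varepsilon_3$ for $oos$.*

*Proof.* Apply Lemma 1 to the grading by the coefficient of $\varepsilon_1$.

For words $s\ldots$ we have $\mathfrak g^{\mathfrak m}=\mathbb Ce_\theta$, so the first summand gives $T$. The second is given by Lemma 4 with $j=2$.

For words $o\ldots$ the second summand is given by Lemma 5. The first is $H^1(\mathfrak n_0,V_2)$ shifted by $\varepsilon_1$. Apply Lemma 1 again, now to the $\mathfrak{osp}(V_2)$-module $V_2$ graded by $\varepsilon_2$. Its first summand gives $T$. Its second is given by Lemma 4 with $j=1$ or by Lemma 5, according to the second letter.

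All singular weights are then read off from Lemma 6, except when the relevant $U_i$ is purely odd. In that case $S^kU_i=\Lambda^k\mathbb C^d$ with $k\in\{2,3\}$ and $k\le d$. Its highest weight for $\mathfrak{so}(d)$ is the sum of the first $\min(k,d-k)$ of the $\varepsilon$'s of that algebra. For $d=2k$ there is a second highest weight, with the last sign reversed. ∎

### 4.3. Proof of Theorem A for $\mathfrak{osp}(m|2n)\ne\mathfrak{osp}(4|2)$

Given the grading, choose $\Pi$ so that $z_1\ge\dots\ge z_r\ge0$ and $s$ precedes $o$ among indices with equal $z_i$. Consecutive $z_i$ differ by $0$ or $1$. The weights in $T$ never have positive degree, and have degree $0$ only in depth one.

For words $s\ldots$, the tabulated weight has degree
$$z_1-3z_2,\qquad z_1-z_2-2z_3,\qquad\text{or}\qquad z_1-z_2-z_3-z_4.$$
Since $z_1-z_2\le1$, this is positive exactly for the patterns in row 5, and zero exactly for those in row 6.

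For words $o\ldots$, both tabulated weights have degree $\le0$. The first has degree $0$ only for $z=(1,\bar0)$, which has depth one. The second has degree $0$ only for $oo\ldots$ with $z=(1,1,\bar0)$, which is a Heisenberg grading.

For $\mathfrak{osp}(m|2)$ with $m\le3$, the list in Proposition 7 gives rows 5, 7 and 8, and the gradings of depth one. It also gives $\Omega_0=\emptyset$ when $\mathfrak m=\mathbb C^{0|2}$.

It remains to consider the extra weight $\nu_*$ of $\mathfrak{osp}(6|2)$.

* For $sooo$, its degree differs from that of the tabulated weight only when $z_3=z_4=\frac12$. It then equals $z_1-z_2$. In depth at least two this gives rows 9 and 10.
* For $osoo$ and $ooso$, its degree is $-(z_1-z_2)-(z_3-z_4)$. The only new case is $ooso$ with $z=(\frac32,\frac32,\frac12,\frac12)$. This is the grading $\Sigma=\{\alpha_2,\alpha_4\}$ for $ooos$.
* For $ooos$, its degree is $|\alpha_3|-|\alpha_1|$. This gives row 11 and the rest of row 12.

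We now identify the prolongations. For each entry $K$ in rows 5, 6, 7 and 9, the set $\Omega_d$ equals $\Omega\setminus T$, as it does for the contact grading $(1,\bar0)$. So Proposition 2(3) applies. In row 8, $\Omega_0$ is the same as for the grading of row 7 written with the word $os$.

Take $ooos$ with $\Sigma=\{\alpha_3\}$. Then $\mathfrak g_0=\mathfrak{gl}_3\oplus\mathfrak{sl}_2$, the space $\mathfrak g_{-1}=\mathbb C^3\otimes\mathbb C^2$ is odd, and $\mathfrak g_{-2}=\Lambda^2\mathbb C^3$. The prolongation of this nonpositive part is $E(3|6)$ [Sh, CK]. For every entry $E(3|6)$ in the table, $\Omega_d=\{\nu_*\}$, so Proposition 2(3) applies again.

Finally take $sooo$. In the contact grading of $K=K(1|6)$, we have $K_{\le0}=\mathfrak g_{\le0}$ and $K_1=\mathfrak g_1\oplus\Lambda^3_+\oplus\Lambda^3_-$. Let $\nu_*$ be the highest weight of $\Lambda^3_-$, and $\nu_+$ that of $\Lambda^3_+$. The algebra $L=E(1|6)$ is the partial prolongation [Sh]
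$$L_{\le0}=K_{\le0},\qquad L_1=\mathfrak g_1\oplus\Lambda^3_-,\qquad L_k=\{f\in K_k:[K_{-1},f]\subset L_{k-1}\}\quad(k\ge2).$$

By construction, $K/L$ has only the singular weight $\nu_+$. By the proof of Proposition 2(3), $H^1(\mathfrak n,K)$ has weights $T$, and $K/\mathfrak g$ has singular weights $\nu_+,\nu_*$. Hence $L/\mathfrak g$ has only the singular weight $\nu_*$, and the weights of $H^1(\mathfrak n,L)$ lie in $T\cup\{\nu_+\}$. Proposition 2(2) with $A=\{\nu_*\}$ gives the entries $E(1|6)$. ∎

## 5. The exceptional superalgebras

Start from the following system I.

* For $D(2,1;a)$: $(\varepsilon_1-\varepsilon_2-\varepsilon_3,\ 2\varepsilon_2,\ 2\varepsilon_3)$, where $(\varepsilon_i,\varepsilon_j)=s_i\delta_{ij}$, $s_i\ne0$ and $\sum s_i=0$.
* For $G(3)$: $(\delta+\varepsilon_3,\ \varepsilon_1,\ \varepsilon_2-\varepsilon_1)$, where $\sum\varepsilon_i=0$, $(\delta,\delta)=2$ and $(\varepsilon_i,\varepsilon_j)=1-3\delta_{ij}$.
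* For $F(4)$: $(\frac12(\delta-\varepsilon_1-\varepsilon_2-\varepsilon_3),\ \varepsilon_3,\ \varepsilon_2-\varepsilon_3,\ \varepsilon_1-\varepsilon_2)$, where $(\delta,\delta)=-3$ and $(\varepsilon_i,\varepsilon_j)=\delta_{ij}$.

**Lemma 8.** *For system I, $\Omega$ consists of the $\theta-\alpha_i$ with $i\ge2$ and one more weight. This weight is $-\alpha_1$, $-\varepsilon_3$ or $\varepsilon_1$, respectively.*

*Proof.* The grading $\Sigma=\{\alpha_1\}$ is Heisenberg, with $U=\mathfrak g_{-1}$ odd of dimension $d=4,7,8$. Here $\mathfrak g_0=\mathbb C\oplus\mathfrak s$, with $\mathfrak s=\mathfrak{so}_4$, $G_2$, $B_3$. The first summand in Lemma 1 gives the $\theta-\alpha_i$. By (1), the second is $(K/\mathfrak g)^{\mathfrak n}$, where $K=K(1|d)=\mathbb C[t]\otimes\Lambda\mathbb C^d$. It vanishes in degrees $k>3$, since a cocycle is determined on $\mathfrak g_{-1}$.

Every nonzero $\mathfrak g$-submodule of $K$ contains $e_\theta$, so the Casimir element acts on $K$ by a scalar. Rescale the form so that $(\theta/2,\theta/2)=-1$. The nonzero $\mathfrak s$-weights of $U$ then have norm $1$, and $\rho=(1-\frac d2)\frac\theta2+\rho_{\mathfrak s}$. Comparing Casimir eigenvalues, a singular weight $-k\theta/2+\lambda$ of $K/\mathfrak g$ must satisfy
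$$c(\lambda):=(\lambda+2\rho_{\mathfrak s},\lambda)=(k+2)(k+d-4).$$

* For $G_2$, the constituents of $\Lambda\mathbb C^7$ have dimensions $1,7,14,27$, with $c=0,6,12,14$. The 14-dimensional one does not occur in $K_1=\mathbb C^7\oplus\Lambda^3\mathbb C^7$. So $k=0$.
* For $B_3$, the constituents of $\Lambda\mathbb C^8$ have dimensions $1,8,7,21,35,48,27$, with $c=0,7,8,\frac{40}3,16,\frac{49}3,\frac{56}3$. So $k=0$.
* For $\mathfrak{so}_4$, we have $K_0=\mathfrak g_0$. In odd degrees $c=3$. In degree $2$, $c\in\{0,-8s_2/s_1,-8s_3/s_1\}$, and none of these equals $8$. So $k=1$.

In each case only the lowest component of $K/\mathfrak g$ remains, and it is $\mathfrak m$-invariant. It is the 7-dimensional module for $G(3)$ and $F(4)$, and $\mathbb C^4$ for $D(2,1;a)$. ∎

Call $\nu$ *essential* if there is an admissible module $E\supset\mathfrak g$ such that $E/\mathfrak g$ is simple of highest weight $\nu$. Essential weights lie in $\Omega$. If $L=\operatorname{pr}^d(\Sigma)\ne\mathfrak g$, then $L/\mathfrak g$ has a simple submodule, because highest weight modules have finite length. So there is an essential weight of degree $\ge d$.

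Let $\Pi'$ be the odd reflection of $\Pi$ in an isotropic simple root $\alpha$. The highest weight $\nu$ of a simple module becomes $\nu'=\nu-\alpha$ if $(\nu,\alpha)\ne0$, and $\nu'=\nu$ otherwise [CW, §1.5].

**Lemma 9.** *An essential weight for $\Pi'$ is either $\nu'$ with $\nu$ essential for $\Pi$, or equals $\theta+\alpha$. The second case requires $(\theta,\alpha)=0$.*

*Proof.* Let $\mu$ be essential for $\Pi'$, with module $E$. Grade by $\Pi'\setminus\{-\alpha\}$. The corresponding $\mathfrak m$ lies in both $\mathfrak n$ and $\mathfrak n'$.

If $|\mu|<|\theta'|$, Lemma 1 gives $E^{\mathfrak m}=\mathfrak g^{\mathfrak m}$. So $E$ is also admissible for $\Pi$.

Otherwise $\mu$ is a weight of $H^1(\mathbb Ce_{-\alpha},\mathfrak g^{\mathfrak m})$. If $(\theta,\alpha)\ne0$, the module $\mathfrak g^{\mathfrak m}$ is free and this group vanishes. If $(\theta,\alpha)=0$, the module is one-dimensional and $\mu=\theta+\alpha$. ∎

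For $D(2,1;a)$, Lemma 8 and Proposition 2 give rows 1, 13 and 14. By Lemma 9, the essential weights of the system with three odd simple roots are among those three roots. So its Borel grading has $\operatorname{pr}(\mathfrak m)=\mathfrak g$. Its other gradings are also gradings for a system with one odd root, as one sees by reflecting in a root outside $\Sigma$.

For $G(3)$ and $F(4)$, Lemmas 8 and 9 leave the following candidates for essential weights. Systems and simple roots are numbered as in [KL, §§3–4]. Weights are written by their coefficients in $\Pi$, and those not below $\theta$ are discarded.

| | $\Pi$ | obtained from | $\theta$ | candidates |
|---|---|---|---|---|
| $G(3)$ | I | | 242 | 232, 241, 021 |
| | II | I, $\alpha_1$ | 342 | 232, 341, 321 |
| | III | II, $\alpha_2$ | 223 | 222, 013, 213 |
| | IV | III, $\alpha_2$ | 233 | 232, 033, 223 |
| $F(4)$ | I | | 2321 | 2221, 2311, 2320, 0111 |
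| | II | I, $\alpha_1$ | 2321 | 1221, 2311, 2320, 2111 |
| | III | II, $\alpha_2$ | 1222 | 1221, 1102, 0222, 1122 |
| | IV | III, $\alpha_2$ | 1232 | 1132, 1230, 0232, 1222 |
| | V | IV, $\alpha_2$ | 1232 | 1132, 1230, 0232, 1222 |
| | VI | IV, $\alpha_1$ | 2432 | 1432, 2430, 2332, 2422 |

No coefficient is negative, so $\operatorname{pr}(\mathfrak m,\mathfrak g_0)=\mathfrak g$ always. A candidate has degree $0$ only when $\Sigma$ is the single node at which its coefficient vanishes. Those gradings are Heisenberg or of depth one. This completes the proof of Theorem A. ∎

## 6. Global vector fields

The space $\mathfrak v$ is a finite-dimensional weight module containing $\mathfrak g$. Evaluation at the base point is a $\mathfrak p$-map $\operatorname{ev}:\mathfrak v\to\mathfrak g/\mathfrak p$. Let $E$ be a finite-dimensional weight module with weights in the root lattice. It integrates to $G$, and Frobenius reciprocity gives
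$$\operatorname{Hom}_{\mathfrak g}(E,\mathfrak v)=\operatorname{Hom}_{\mathfrak p}(E,\mathfrak g/\mathfrak p).\tag2$$

### 6.1. The listed cases have extra fields

(a) The larger algebra $\mathfrak{pgl}(2n|m)$ acts on $X$.

(b) Intersecting with $V$ identifies a component of the maximal isotropic Grassmannian of $\mathbb C^{m+1|2n}$ with $X$. Indeed, the map is $G$-equivariant and identifies the cotangent spaces $\Lambda^2(A\oplus\mathbb C)$ and $\Lambda^2A\oplus A$, where $A\subset V$ is maximal isotropic. So $\mathfrak{osp}(m+1|2n)$ acts.

(c) The two outer root derivations of $\mathfrak{psl}(2|2)$ have opposite weights, so one of them, $D$, has degree $\ge0$. Put $E=\mathfrak g\oplus\mathbb CD$. Then $E/(\mathfrak p\oplus\mathbb CD)=\mathfrak g/\mathfrak p$, and (2) gives a map $E\to\mathfrak v$ extending the inclusion of $\mathfrak g$. Its image is larger than $\mathfrak g$, because $\mathfrak g$ is not a direct summand of $E$.

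(d) Write $\mathfrak g=\mathfrak g^{-}\oplus\mathfrak g_{\bar0}\oplus\mathfrak g^{+}$, with $\mathfrak g^\pm$ odd abelian of dimension $d$. Since $\mathfrak p=\mathfrak p_{\bar0}\oplus\mathfrak g^-$, we have $X\cong\mathbb C^{0|d}\times G_{\bar0}/P_{\bar0}$. So $\mathfrak v\supset W(0|d)$, whose odd dimension $d2^{d-1}$ exceeds $2d$ for $d\ge3$. For $d=2$ we have $W(0|2)\cong\mathfrak g$, and $\mathfrak v=\mathfrak g$ exactly when the second factor is a point.

(e) Let $\alpha\in\Pi$ be the reflected root and $S$ the simple module of highest weight $\alpha$. Its highest weight for the distinguished system is also $\alpha$, which is $\mathfrak g_{\bar0}$-dominant. So $S$ is a quotient of a Kac module and is finite-dimensional.

All simple roots outside $\Sigma$ are orthogonal to $\alpha$. Hence the highest weight line of $S$ is a $\mathfrak p$-quotient of $S$, isomorphic to the $\mathfrak p$-submodule $\mathbb Ce_\alpha\subset\mathfrak g/\mathfrak p$. By (2), $S$ embeds in $\mathfrak v$. It does not lie in $\mathfrak g$, because $\alpha\ne\theta$.

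(f) Take $\Pi$ distinguished with $\alpha_1$ odd, and $\Sigma=\{\alpha_2\}$. The action on $G/P_{\{\alpha_1\}}=\mathbb C^{0|d}$ gives $\mathfrak g\subsetneq E=W(0|d)$. The $P$-orbit of the origin is a $(0|1)$-dimensional line.

The subalgebra $E^0$ of fields tangent to this line has codimension $(d-1|d-1)=\dim\mathfrak g/\mathfrak p$. Also $E^0\cap\mathfrak g=\mathfrak p$, because $\mathfrak p$ is maximal. So $E/E^0=\mathfrak g/\mathfrak p$. The map $E\to\mathfrak v$ given by (2) is injective, since $E^{\mathfrak n}=\mathbb Ce_\theta$.

### 6.2. Constraints on an extra field

Assume that $\mathfrak v\ne\mathfrak g$. Choose a simple submodule $S\subset\mathfrak v/\mathfrak g$, with highest weight $\nu$ and preimage $E\subset\mathfrak v$.

A global field is determined by its restriction to the big cell $\exp\mathfrak m$. A field on the big cell that commutes with $\mathfrak m$ is determined by its value at the origin. So one of two alternatives holds.

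**(I)** $E$ contains a singular weight vector $\xi\notin\mathfrak g$. After scaling, $\operatorname{ev}\xi=e_\nu$, where $e_\nu\in\mathfrak m$ is killed by $\mathfrak n_0$ and $\nu\ne\theta$. The module generated by $\xi$ misses $e_\theta$, so it meets $\mathfrak g$ trivially and is isomorphic to $S$.

**(II)** $E^{\mathfrak n}=\mathbb Ce_\theta$. Then $\nu$ is essential, so $\nu\in\Omega$.

In both cases $\nu<\theta$, and our lists show that $\nu\ne0$.

Call a weight *dominant* if it is the highest weight of a finite-dimensional simple module. A dominant weight is $\mathfrak g_{\bar0}$-dominant, and so are its transforms under odd reflections. We use three further tests.

**(T1)** *If $\beta$ is a positive root and $(\nu,\beta)\ne0$, then $\nu-\beta$ is a weight of $S$.* Indeed, $e_\beta e_{-\beta}$ does not kill the highest vector.

**(T2)** *If $\beta$ is an even positive root and $(\nu,\beta)=0$, then $(\nu,\alpha)=0$ for every simple root $\alpha$ occurring in $\beta$.* Indeed, $e_{-\beta}$ kills the highest vector. A subalgebra containing $\mathfrak h+\mathfrak n$ and $e_{-\beta}$ contains $e_{-\alpha}$ for all such $\alpha$.

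For the third test, suppose that (II) holds, $\nu=\theta-\alpha$ with $\alpha$ odd and simple, and $\nu$ is not a root. Let $\xi\in E$ lift the highest vector. For weight reasons, $[e_\beta,\xi]=0$ for all positive $\beta\ne\alpha$, and we may assume that $[e_\alpha,\xi]=e_\theta$.

Since $\nu$ is not a root, no nonzero field of weight $\nu$ commutes with $\mathfrak m$. Hence $\alpha\in\Sigma$, and on the big cell $\xi=x\,e_\theta$, where $x$ is a suitably scaled exponential coordinate dual to $e_\alpha$.

**(T3)** *In this situation, let $\beta$ be an even positive root, $f=e_{-\beta}$ and $k=\langle\nu,\beta^\vee\rangle$. Then*
$$0=(\operatorname{ad}f)^{k+1}\xi=\sum_{j=0}^{k+1}\binom{k+1}{j}\,f^{k+1-j}(x)\,(\operatorname{ad}f)^je_\theta .$$
*In particular, the vectors $(\operatorname{ad}f)^je_\theta$ for $0\le j\le k+1$ cannot all be nonzero elements of $\mathfrak m$.* The last statement holds because a basis of $\mathfrak m$ is a frame on the big cell.

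If $\Pi$ is distinguished and its odd root lies in $\Sigma$, the question was settled in §6.1(d). If that root is outside $\Sigma$, reflecting in it does not change $\mathfrak p$. So we assume from now on that $\Pi$ is not distinguished, and that $\mathfrak g\ne\mathfrak{pgl}(2|2)$.

### 6.3. The linear series

Dominance implies that the coefficients of $\nu$ are nonincreasing along each parity class.

*Case (I).* Here $\nu=\varepsilon_a-\varepsilon_b$ with $a<b$. After reversing the word if necessary, $a>1$. By dominance, the word begins $0^{a-1}1$, up to exchanging parities. Since $\mathfrak n_0$ kills $e_\nu$, we have $\alpha_{a-1}\in\Sigma$, and also $\alpha_b\in\Sigma$ if $b<N$.

Because $\Pi$ is not distinguished, some $c>a$ has parity $0$. Test (T2) with $\beta=\varepsilon_{a-1}-\varepsilon_c$ shows that the only such $c$ is $b$.

If $b>a+1$, reflection in $\alpha_{b-1}$ turns $\nu$ into $\varepsilon_a-\varepsilon_{b-1}$. This violates (T2) with $\beta=\varepsilon_{a-1}-\varepsilon_b$. So $\nu=\alpha_a\in\Sigma$ and the word is $0^{a-1}101^{N-a-1}$. This is (e).

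*Case (II), with $\nu=\nu_L$.* The case of $\nu_R$ is symmetric. If $\alpha_1$ is even, $\nu_L$ is not dominant. If $\alpha_1$ is odd, then $\nu=-\varepsilon_1+\varepsilon_2+\varepsilon_3-\varepsilon_N$.

By dominance, no index other than $1$ and $N$ has the parity of the index $1$. The index $N$ does have it, since $\Pi$ is not distinguished. Then (T2) with $\beta=\theta$ gives $(\nu,\alpha_3)=0$. This forces $\mathfrak g=\mathfrak{pgl}(2|2)$, which we excluded.

*Case (II), with $\nu=\theta-\alpha_i$.* Dominance forces $\alpha_i$ to be odd, so $\alpha_i\in\Sigma$ and (T3) applies. Since $\Pi$ is not distinguished, after a reversal some $c<i$ has the parity of $i+1$. Dominance forces $c=1$.

Test (T3) with $\beta=\varepsilon_1-\varepsilon_{i+1}$ and $k=0$ gives
$$f(x)\,e_\theta\pm x\,E_{i+1,N}=0.$$
Hence $E_{i+1,N}\in\mathfrak g_0$. Use exponential coordinates $x_{ab}$, so that $x=x_{i,i+1}$ and $e_\theta=\partial/\partial x_{1N}$ up to scale. The field $E_{i+1,N}$ is linear, and its component along $\partial/\partial x_{aN}$ is $\pm x_{a,i+1}$ for $a\le i$. Therefore $x_{i,i+1}x_{a,i+1}=0$ for $2\le a\le i$, which forces $i=2$.

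If some $c>i+1$ had the parity of $i$, the reversed argument would give $\mathfrak{pgl}(2|2)$. So the word is $101^{N-2}$, and $\Sigma=\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$. These are (f) and (e).

### 6.4. The orthosymplectic series

Assume that $z_r\ge0$, and write $\nu=\sum c_i\varepsilon_i$. Since $\Pi$ is not distinguished, either the word starts with $s$ or $m\ge3$. So $\varepsilon_1$ is Weyl conjugate to $-\varepsilon_1$, and the $\varepsilon_1$-coefficients of the weights of $S$ lie in $[-c_1,c_1]$. As $S$ is nontrivial, $c_1>0$.

*The weight $\nu=\varepsilon_1$ in case (I).* Here $m$ is odd and $S\cong V$ up to parity. If $r\ge2$, then $e_{-\varepsilon_r}$ kills $\xi$. Applying $\operatorname{ev}$ gives $e_{\varepsilon_1-\varepsilon_r}\in\mathfrak p$. So $\Sigma=\{\alpha_r\}$, which also holds trivially if $r=1$. This is (b). We exclude this case below.

*Words $o\ldots$.* Here $c_1=1$. By Weyl invariance, every weight of $S$ has coefficients in $[-1,1]$ at all indices of type $o$.

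We claim that all $c_i\ge0$. Dominance gives this for indices of type $s$. Suppose that $c_i=-1$ with $i$ of type $o$, and take any $j$ of type $s$. Then $(\nu,\varepsilon_i+\varepsilon_j)=-1-c_j\ne0$. So (T1) produces a weight with coefficient $-2$ at $i$, a contradiction.

Every weight in Proposition 7 with $c_1=1$ has a negative coefficient, so (II) is impossible.

In case (I), only $\nu=\varepsilon_1+\varepsilon_j$ with $j\ge3$ remains. If $j$ has type $o$, this violates (T2) with $\beta=\varepsilon_1-\varepsilon_j$. Otherwise dominance makes $j$ the first index of type $s$. Reflection in $\alpha_{j-1}$ then gives a highest weight with a negative coefficient, for a word that still starts with $o$. This contradicts the claim.

*Words $s\ldots$, case (II).* Since $c_1>0$, we have $\nu=2\varepsilon_1-\alpha\in T$. This is $\mathfrak g_{\bar0}$-dominant only if $m=2$, the word is $sos\ldots$, and $\alpha=\alpha_2$. Then $\alpha_2\in\Sigma$.

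Test (T3) with $\beta=\varepsilon_1-\varepsilon_3$ and $k=1$ involves the roots $2\varepsilon_1$, $\varepsilon_1+\varepsilon_3$ and $2\varepsilon_3$. It forces $z_3=0$. So $\Sigma=\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$, which are (f) and (e).

*Words $s\ldots$, case (I).* Here $\nu=\varepsilon_1\pm\varepsilon_j$, and $\nu-\varepsilon_1$ is dominant for $\mathfrak{osp}(V_2)$. If $\varepsilon_2$ is Weyl conjugate to $-\varepsilon_2$, the argument for $c_1>0$ gives $\nu=\varepsilon_1+\varepsilon_2$.

Otherwise $m=2$, the word is $so\ldots$, and there are two more possibilities. The weight $\varepsilon_1+\varepsilon_3$ violates (T2) with $\beta=\varepsilon_1-\varepsilon_3$. The weight $\alpha_1$ requires $\alpha_1,\alpha_2\in\Sigma$, which is (e). For $\mathfrak{osp}(2|2)$, the weight $\varepsilon_1+\varepsilon_2=\alpha_2$ gives (e) in the same way.

Finally let $\nu=\varepsilon_1+\varepsilon_2$ and $\mathfrak g\ne\mathfrak{osp}(2|2)$. If the second letter is $s$, then $e_{-\alpha_1}$ kills $\xi$. Applying $\operatorname{ev}$ gives $e_{2\varepsilon_2}\in\mathfrak p$, so $z_2=0$.

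If the second letter is $o$, use that $S$ is a quotient of the submodule of $S^2V$ generated by $x_1x_2$. Read $x_3=x_0$ and $\varepsilon_3=0$ if $r=2$. The vectors
$$e_{\varepsilon_3-\varepsilon_1}(x_1x_2)\qquad\text{and}\qquad e_{\varepsilon_3-\varepsilon_2}e_{\varepsilon_2-\varepsilon_1}(x_1x_2)$$
are nonzero multiples of $x_2x_3$. The resulting linear relation holds for $\xi$, and hence for $e_\nu$ modulo $\mathfrak p$. But $e_{\varepsilon_2-\varepsilon_1}$ kills $e_\nu$, since $2\varepsilon_2$ is not a root. Therefore $e_{\varepsilon_2+\varepsilon_3}\in\mathfrak p$, and again $z_2=0$. In both cases we obtain (a).

### 6.5. The exceptional superalgebras

The algebra $\mathfrak{osp}(4|2)$ was treated in §6.4. For the others we show that no nonzero dominant weight satisfies $\nu<\theta$. In system I, such a weight has $\langle\nu,\theta^\vee\rangle>0$, since otherwise the coroot of $\theta$ acts on $S$ by zero.

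*The case of $D(2,1;a)$.* Use $\varepsilon$-coordinates. In system I the only candidate is $(1,1,1)$. Reflection in $\alpha_1$ turns it into $(0,2,2)$. Reflection in $(1,-1,1)$ then gives the nondominant weight $(-1,3,1)$, unless $s_2=s_3$. That equality means $\mathfrak g=\mathfrak{osp}(4|2)$.

In the system with three odd roots, $\theta=(1,1,1)$, and the only candidate up to permutation is $(2,0,0)$. Reflection in $(-1,1,1)$ gives $(3,-1,-1)$, which is not dominant.

*The cases of $G(3)$ and $F(4)$.* Let $\nu_{\mathrm I}=b\delta+\lambda$ be the highest weight of $S$ in system I.

For $G(3)$ we have $b\ge1$. The pairings with the reflecting roots along $\mathrm I\to\mathrm{II}\to\mathrm{III}$ are
$$2b+(\lambda,\varepsilon_3)>0,\qquad 2b-1-(\lambda,\varepsilon_2)>0.$$
Here we use that $-\varepsilon_3$ and $\varepsilon_2$ are positive roots and that the form is negative definite on their real span.

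For $F(4)$ we have $b\ge\frac12$ and $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. The two pairings, multiplied by $-2$, are
$$3b+\lambda_1+\lambda_2+\lambda_3>0,\qquad 3b-1+\lambda_1+\lambda_2-\lambda_3>0.$$

The same calculation applies to $\theta$. Hence $\eta=\nu_\Pi-\theta_\Pi$ is the same for $\Pi=\mathrm I,\mathrm{II},\mathrm{III}$. System I shows that its $G_2$- or $B_3$-component is dominant. System III shows that its $\delta$-component is dominant. So $\eta$ is a nonnegative combination of positive even roots, and $\nu_\Pi\not<\theta_\Pi$.

The remaining systems arise from III by reflections in roots orthogonal to $\theta=\theta_{\mathrm{III}}$. For them $\langle\nu_\Pi-\theta,\theta^\vee\rangle=\langle\eta,\theta^\vee\rangle\ge0$. Extend $\theta$ to an orthogonal basis of positive even roots, by adding $\varepsilon_1,2\delta$ for $G(3)$ and $\varepsilon_1-\varepsilon_2,\varepsilon_3,\delta$ for $F(4)$. By dominance, $\nu_\Pi-\theta$ has nonnegative coordinates in this basis. Again $\nu_\Pi\not<\theta$.

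This completes the proof of Theorem B. ∎
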